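# Carleson measures for $D^p_{p-1}$, $p>2$: a short proof by Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Zhou characterized the Carleson measures of the Dirichlet-type space $D^p_{p-1}$, $p>2$, by two dyadic energies. We give a short, self-contained proof of their theorem, including the two-sided estimate of the embedding constant. The energies are sufficient because they control the first- and second-order terms of one Taylor expansion. They are necessary because they are dual to the first and second moments of a test function.

## 1. Introduction

Fix $2<p<\infty$. All implicit constants depend only on $p$. The space $D^p_{p-1}$ consists of the analytic functions on the unit disc $\mathbb D$ with

$$
\|f\|_D^p=|f(0)|^p+\int_{\mathbb D}|f'(z)|^p(1-|z|^2)^{p-1}\,dA(z)<\infty ,
$$

where $dA$ is normalized area measure. For a finite positive Borel measure $\mu$ on $\mathbb D$, let $N(\mu)\in[0,\infty]$ be the best constant in

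$$
\int_{\mathbb D}|f|^p\,d\mu\le N(\mu)\,\|f\|_D^p .
$$

Identify the unit circle $\mathbb T$ with $\mathbb R/\mathbb Z$, so that $|\mathbb T|=1$. Let $\mathcal D$ be any dyadic system on $\mathbb T$. The letters $I,J$ denote arcs of $\mathcal D$, and $I_+,I_-$ are the two halves of $I$. Put

$$
Q_I=\{re^{2\pi it}: t\in I,\ 1-|I|\le r<1\},\qquad \mu_I=\mu(Q_I),\qquad \Delta_I=\mu_{I_+}-\mu_{I_-}.
$$

The *packing energy* and the *Haar energy* of $\mu$ are

$$
\mathcal C(\mu)=\sup_{\mu_J>0}\frac1{\mu_J}\sum_{I\subseteq J}\Big(\frac{\mu_I}{|I|}\Big)^{\frac p{p-2}}|I|,
\qquad
\mathcal H(\mu)=\sup_{\mu_J>0}\frac1{\mu_J}\sum_{I\subseteq J}\Big(\frac{|\Delta_I|}{|I|}\Big)^{\frac p{p-1}}|I| .
$$

Both are $0$ if $\mu=0$.

**Theorem** (Hu–Zhou [7, Theorem 1.2]). *The embedding $D^p_{p-1}\to L^p(\mu)$ is bounded if and only if $\mathcal C(\mu)+\mathcal H(\mu)<\infty$. Moreover,*

$$
N(\mu)\simeq \mathcal C(\mu)^{\frac{p-2}2}+\mathcal H(\mu)^{p-1}. \tag{1}
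$$

**Previous work.** For $p\le2$, Wu [10] showed that the embedding is bounded exactly when $\mu$ is a classical Carleson measure. Girela and Peláez [6] showed that this fails for $p>2$. Arcozzi, Rochberg and Sawyer [2, 3] treated the weights $(1-|z|^2)^\alpha$ with $\alpha<p-1$. Their condition is sufficient but not necessary at $\alpha=p-1$ [5]. A sharp sufficient one-box condition was found in [9].

To my knowledge, the only previous proof of the Theorem is the original one in [7]. It has three stages.

1. The Marcinkiewicz multiplier theorem and the Riesz projection reduce the problem to the Poisson extension of the Besov space $B^0_{p,p}(\mathbb T)$.
2. The Haar characterization of $B^0_{p,p}$, kernel estimates and the Hardy–Littlewood maximal theorem reduce that problem to a dyadic inequality.
3. The dyadic inequality is characterized using the Arcozzi–Rochberg–Sawyer Hardy inequality on trees (with two different weights), the martingale square function inequality and Khinchine's inequality.

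**What is new.** The contribution of this paper is the proof. It uses none of the results in that list and no Besov space. Its tools are Cauchy's theorem, the mean value property, convergence of Poisson integrals, Taylor's formula, and the inequalities of Hölder, Minkowski and Young.

The main new step is Lemma 1, which proves the dyadic inequality by one summation by parts and treats both energies at once. Lemmas 2 and 3 replace the first two stages by a contour integral and a convolution estimate. Necessity then follows from Hölder's inequality. We do not revisit the separate example [7, Theorem 1.4] that compares the two energies.

**Borrowed ideas.** The dyadic model $u_a$ below is the Whitney extension of [7]. Random signs and the translation estimate in Lemma 3 also appear there. The boundary averages in Lemma 2 form the martingale that Makarov [8] attached to Bloch functions. Using a function of a martingale and its running maximum follows Burkholder's method and the pathwise inequalities of [1, 4]. The arguments for (4) and (5) are standard; compare [3]. We prove all of these in the form we need.

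**Notation.** The sets $T_I=Q_I\setminus(Q_{I_+}\cup Q_{I_-})$ partition $\mathbb D$, and $\mu_J=\sum_{I\subseteq J}\mu(T_I)$. For a complex sequence $a=(a_I)_{I\in\mathcal D}$ put

$$
\|a\|=\Big(\sum_I|a_I|^p|I|\Big)^{1/p},\qquad
u_a=\sum_I a_I\big(\mathbf 1_{Q_{I_+}}-\mathbf 1_{Q_{I_-}}\big).
$$

The second sum is finite at each point of $\mathbb D$. On $T_I$ the function $u_a$ has a constant value $m_I$, determined by

$$
m_{\mathbb T}=0,\qquad m_{I_\pm}=m_I\pm a_I. \tag{2}
$$

## 2. The dyadic inequality

**Lemma 1.** *If $\mathcal C(\mu)\le1$ and $\mathcal H(\mu)\le1$, then $\mu_I\le|I|$ for all $I$, and $\|u_a\|_{L^p(\mu)}\lesssim\|a\|$ for all $a$.*

*Proof.* Keeping only the term $I=J$ in $\mathcal C(\mu)$ gives $\mu_J\le|J|$. By Fatou's lemma we may assume that $a$ is finitely supported. Put

$$
S_I=\max_{J\supseteq I}|m_J|,\qquad X=\sum_I S_I^p\,\mu(T_I).
$$

Then $\int|u_a|^p\,d\mu\le X<\infty$, so it suffices to show $X\lesssim\|a\|^p$.

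We use a smooth substitute for $S_I^p$. For $(x,s)\in\mathbb C\times\mathbb R$ let

$$
\Phi(x,s)=\big(|x|^4+(s^2-|x|^2)^2\big)^{p/4}.
$$

It has three properties.

* (a) $\Phi(x,s)\simeq s^p$ when $|x|\le s$.
* (b) $\Phi(x,\max(s,|x|))\le\Phi(x,s)$, because $\Phi(x,|x|)=|x|^p\le\Phi(x,s)$.
* (c) $\Phi$ is $C^2$, and its derivatives of order $k\le2$ are $O((|x|+|s|)^{p-k})$. Indeed, $\Phi$ is smooth away from the origin and homogeneous of degree $p>2$.

Let $\Phi_I=\Phi(m_I,S_I)$. Since $S_{I_\pm}=\max(S_I,|m_I\pm a_I|)$, property (b) and Taylor's formula give

$$
\Phi_{I_\pm}\le\Phi(m_I\pm a_I,S_I)\le\Phi_I\pm L_I+C\big(S_I^{p-2}|a_I|^2+|a_I|^p\big).
$$

Here $L_I=\nabla_x\Phi(m_I,S_I)\cdot a_I$, with $\mathbb C=\mathbb R^2$, so $|L_I|\lesssim S_I^{p-1}|a_I|$.

Write each $\Phi_J$ as the sum of its increments along the chain from $\mathbb T$ to $J$. We have $\Phi_{\mathbb T}=0$, and only finitely many increments are nonzero. By (a),

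$$
\begin{aligned}
X\simeq\sum_J\Phi_J\,\mu(T_J)
&=\sum_I\Big[(\Phi_{I_+}-\Phi_I)\mu_{I_+}+(\Phi_{I_-}-\Phi_I)\mu_{I_-}\Big]\\
&\lesssim\sum_I\Big[S_I^{p-1}|a_I|\frac{|\Delta_I|}{|I|}+S_I^{p-2}|a_I|^2\frac{\mu_I}{|I|}+|a_I|^p\Big]|I| ,
\end{aligned}
$$

where we used $\mu_{I_+}+\mu_{I_-}\le\mu_I\le|I|$. Apply Young's inequality to the first term with exponents $(\frac p{p-1},p)$, and to the second with exponents $(\frac p{p-2},\frac p2)$. For every $\varepsilon>0$ we obtain

$$
X\le\varepsilon\sum_IS_I^pw_I+C_{p,\varepsilon}\|a\|^p,
\qquad
w_I:=\Big[\Big(\frac{|\Delta_I|}{|I|}\Big)^{\frac p{p-1}}+\Big(\frac{\mu_I}{|I|}\Big)^{\frac p{p-2}}\Big]|I|. \tag{3}
$$

The hypothesis gives $\sum_{I\subseteq J}w_I\le2\mu_J$ for every $J$. For $\lambda>0$, the family $\{I:S_I>\lambda\}$ consists of all dyadic subarcs of its maximal members, and these members are disjoint. Summing over them gives

$$
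\sum_{S_I>\lambda}w_I\le2\sum_{S_I>\lambda}\mu(T_I). \tag{4}
$$

Integrating (4) against $p\lambda^{p-1}d\lambda$ yields $\sum_IS_I^pw_I\le2X$. Now take $\varepsilon=1/4$ in (3) and subtract $X/2$ from both sides. ∎

## 3. Analytic functions and the dyadic model

**Lemma 2.** *Let $f\in D^p_{p-1}$. Then the limits*

$$
\langle f\rangle_I=\lim_{r\to1}\frac1{|I|}\int_If(re^{2\pi it})\,dt
$$

*exist, and the sequence $b(f)_I=\frac12(\langle f\rangle_{I_+}-\langle f\rangle_{I_-})$ satisfies $\|b(f)\|\lesssim\|f\|_D$. If $\mu_I\lesssim|I|$ for all $I$, then also*

$$
\|f-f(0)-u_{b(f)}\|_{L^p(\mu)}\lesssim\|f\|_D .
$$

*Proof.* Let $\omega_I$ be the diameter of $f(\overline{T_I})$, and let $U_I$ be the $|I|/4$-neighbourhood of $T_I$. The sets $U_I$ have bounded overlap, and $1-|z|^2\simeq|I|$ on $U_I$. By the mean value property of $f'$ and Hölder's inequality,

$$
\omega_I^p|I|\lesssim|I|^{p+1}\sup_{T_I}|f'|^p\lesssim|I|^{p-1}\int_{U_I}|f'|^p\,dA,
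\qquad\text{so}\qquad \|\omega\|\lesssim\|f\|_D. \tag{5}
$$

For $k\ge0$, let $I^k_+$ and $I^k_-$ be the dyadic subarcs of length $2^{-k}|I|$ at the two ends of $I$. In particular, $I^0_\pm=I$. Put

$$
\Omega_I=\sum_{k\ge0}2^{-k}\big(\omega_{I^k_+}+\omega_{I^k_-}\big).
$$

Each map $I\mapsto I^k_\pm$ is injective and multiplies lengths by $2^{-k}$. Minkowski's inequality therefore gives

$$
\|\Omega\|\le2\sum_{k\ge0}2^{-k}2^{k/p}\|\omega\|\lesssim\|f\|_D. \tag{6}
$$

We claim that $\langle f\rangle_I$ exists and that

$$
|\langle f\rangle_I-f(z)|\le\Omega_I\qquad\text{for all }z\in\overline{T_I}. \tag{7}
$$

For $I=\mathbb T$ this holds because $\langle f\rangle_{\mathbb T}=f(0)$ and $0\in T_{\mathbb T}$. For $I\ne\mathbb T$, apply Cauchy's theorem to

$$
\frac{f(w)-f(z)}{2\pi i\,w}\,dw
$$

on the sector $\{w\in\overline{Q_I}:|w|\le r\}$, on which $|w|\ge\frac12$. The outer arc contributes $\int_I(f(re^{2\pi it})-f(z))\,dt$. The inner arc contributes at most $|I|\omega_I\le|I|\Omega_I/2$ in modulus.

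Each radial side of $Q_I$ is a chain of segments indexed by $k\ge0$. The $k$-th segment has length $2^{-k-1}|I|$ and lies in $\overline{T_{I^k_\pm}}$, so $|f(w)-f(z)|\le\sum_{j\le k}\omega_{I^j_\pm}$ on it. Hence the integrals over the two full sides converge absolutely, with total modulus at most

$$
\frac1\pi\sum_\pm\sum_{k\ge0}2^{-k-1}|I|\sum_{j\le k}\omega_{I^j_\pm}=\frac{|I|\,\Omega_I}\pi .
$$

Letting $r\to1$ proves the claim.

Since $\langle f\rangle_I$ is the mean of $\langle f\rangle_{I_+}$ and $\langle f\rangle_{I_-}$, we have $\langle f\rangle_{I_\pm}=\langle f\rangle_I\pm b(f)_I$. Applying (7) at a common point of $\overline{T_I}$ and $\overline{T_{I_+}}$ gives $|b(f)_I|\le\Omega_I+\Omega_{I_+}$. Thus $\|b(f)\|\lesssim\|f\|_D$ by (6).

Finally, (2) shows that $f(0)+u_{b(f)}=\langle f\rangle_I$ on $T_I$. If $\mu_I\lesssim|I|$, then (7) and (6) give

$$
\int|f-f(0)-u_{b(f)}|^p\,d\mu\le\sum_I\Omega_I^p\,\mu(T_I)\lesssim\|\Omega\|^p\lesssim\|f\|_D^p .\qquad∎
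$$

**Lemma 3.** *For every real, finitely supported $a$ there is $f\in D^p_{p-1}$ with $f(0)=0$, $\operatorname{Re}b(f)=a$ and $\|f\|_D\lesssim\|a\|$.*

*Proof.* Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$. Put

$$
h_n=\sum_{|I|=2^{-n}}a_I(\mathbf 1_{I_+}-\mathbf 1_{I_-}),\qquad h=\sum_{n\ge0}h_n,\qquad
f(z)=\int_{\mathbb T}\frac{1+ze^{-2\pi it}}{1-ze^{-2\pi it}}\,h(t)\,dt .
$$

Then $f(0)=0$ and $\sum_n\|h_n\|_p^p=\|a\|^p$. Differentiating gives

$$
|f'(re^{2\pi ix})|=|K_r*h(x)|,\qquad K_r(t)=\frac{2e^{2\pi it}}{(1-re^{2\pi it})^2}.
$$

Let $\delta=1-r$. The kernel $K_r$ has mean zero. For $|t|\le\frac12$ we have $|1-re^{2\pi it}|\simeq\delta+|t|$, so

$$
|K_r(t)|\lesssim(\delta+|t|)^{-2},\qquad |K_r'(t)|\lesssim(\delta+|t|)^{-3}.
$$

We estimate $K_r*h_n$ in two ways. First, $h_n$ is constant on dyadic arcs of length $\ell=2^{-n-1}$, so

$$
\|h_n(\cdot-t)-h_n\|_p\le2(|t|/\ell)^{1/p}\|h_n\|_p .
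$$

For $|t|>\ell$ this is the triangle inequality. For $|t|\le\ell$, the difference is supported on one arc of length $|t|$ next to each jump of $h_n$, and its modulus there is the size of the jump. Since $K_r$ has mean zero,

$$
\|K_r*h_n\|_p\le\int_{-1/2}^{1/2}|K_r(t)|\,\|h_n(\cdot-t)-h_n\|_p\,dt\lesssim\delta^{-1}(2^n\delta)^{1/p}\|h_n\|_p .
$$

Second, on each dyadic arc of length $2^{-n}$ the function $h_n$ has mean zero and constant modulus. So it has a periodic primitive $G_n$ with $|G_n|\le2^{-n}|h_n|$. Integration by parts gives

$$
\|K_r*h_n\|_p=\|K_r'*G_n\|_p\lesssim\delta^{-1}(2^n\delta)^{-1}\|h_n\|_p .
$$

Let $\theta(s)=\min(s^{1/p},s^{-1})$. Then $\sum_n\theta(2^n\delta)\lesssim1$ and $\int_0^\infty\theta(s)\,ds/s\lesssim1$. By polar coordinates, the two estimates and Hölder's inequality,

$$
\|f\|_D^p\lesssim\int_0^1\Big(\sum_n\theta(2^n\delta)\|h_n\|_p\Big)^p\frac{d\delta}\delta
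\lesssim\sum_n\|h_n\|_p^p\int_0^1\theta(2^n\delta)\frac{d\delta}\delta\lesssim\|a\|^p .
$$

Finally, $\operatorname{Re}f$ is the Poisson integral of $h$, so $\operatorname{Re}\langle f\rangle_I$ is the mean of $h$ over $I$. The mean of $h$ over $I_+$ minus its mean over $I_-$ is $2a_I$. Hence $\operatorname{Re}b(f)=a$. ∎

## 4. Proof of the Theorem

Both sides of (1) are homogeneous of degree one in $\mu$. It therefore suffices to prove the following two implications.

### Sufficiency: if $\mathcal C(\mu),\mathcal H(\mu)\le1$, then $N(\mu)\lesssim1$

By Lemma 1, $\mu_I\le|I|$ for all $I$. In particular $\mu(\mathbb D)\le1$. For $f\in D^p_{p-1}$, Lemmas 1 and 2 give

$$
\|f\|_{L^p(\mu)}\le|f(0)|+\|u_{b(f)}\|_{L^p(\mu)}+\|f-f(0)-u_{b(f)}\|_{L^p(\mu)}\lesssim\|f\|_D .
$$

### Necessity: if $N(\mu)\le1$, then $\mathcal C(\mu),\mathcal H(\mu)\lesssim1$

Given $I$, choose $t\in I$, and put $w=(1+|I|)e^{2\pi it}$ and $g(z)=|I|/(w-z)$. Then $|g|\gtrsim1$ on $Q_I$, and $|w-z|\ge\max(|I|,1-|z|)$ on $\mathbb D$. Hence

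$$
\mu_I\lesssim\|g\|_D^p\lesssim|I|^p+|I|^p\int_{|z-w|\ge|I|}\frac{dA(z)}{|z-w|^{p+1}}\lesssim|I|. \tag{8}
$$

Let $a$ be real and finitely supported, and take $f$ from Lemma 3. Then $u_a=\operatorname{Re}u_{b(f)}$. By (8), Lemma 2 applies, and

$$
\|u_a\|_{L^p(\mu)}\le\|f\|_{L^p(\mu)}+\|f-u_{b(f)}\|_{L^p(\mu)}\lesssim\|f\|_D\lesssim\|a\|. \tag{9}
$$

Now fix $J$ and suppose that $a_I=0$ unless $I\subseteq J$. Then $u_a$ vanishes outside $Q_J$. The same holds for $u_{\sigma a}$, where $\sigma a=(\sigma_Ia_I)$ and the $\sigma_I=\pm1$ are independent uniform signs. By Hölder's inequality and (9), the first and second moments satisfy

$$
\Big|\sum_{I\subseteq J}a_I\Delta_I\Big|=\Big|\int u_a\,d\mu\Big|\lesssim\mu_J^{\frac{p-1}p}\|a\|,
$$

$$
\sum_{I\subseteq J}a_I^2(\mu_{I_+}+\mu_{I_-})=\mathbb E\int u_{\sigma a}^2\,d\mu\lesssim\mu_J^{\frac{p-2}p}\|a\|^2 .
$$

The second identity uses only that $\mathbb E\,\sigma_I\sigma_{I'}=0$ for $I\ne I'$.

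Take the supremum over all such $a$ with $\|a\|\le1$. We use the converse of Hölder's inequality with weights $|I|$, for $(a_I)\in\ell^p$ in the first estimate and for $(a_I^2)\in\ell^{p/2}$ in the second. It gives

$$
\sum_{I\subseteq J}\Big(\frac{|\Delta_I|}{|I|}\Big)^{\frac p{p-1}}|I|\lesssim\mu_J,
\qquad
\sum_{I\subseteq J}\Big(\frac{\mu_{I_+}+\mu_{I_-}}{|I|}\Big)^{\frac p{p-2}}|I|\lesssim\mu_J .
$$

The first inequality says that $\mathcal H(\mu)\lesssim1$. Since $\mu_{I_\pm}/|I_\pm|\le2(\mu_{I_+}+\mu_{I_-})/|I|$, the second bounds the contribution of all proper subarcs of $J$ to the sum defining $\mathcal C(\mu)$. The remaining term is $\mu_J(\mu_J/|J|)^{2/(p-2)}$, which is $\lesssim\mu_J$ by (8). Hence $\mathcal C(\mu)\lesssim1$, and the Theorem is proved. ∎
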